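\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Stable solitons with any number of peaks in two-component Kerr media with a small dispersion ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two nonlinear-Schr\"{o}dinger (NLS) equations with the cross-phase-modulation (XPM) coupling and a small positive ratio $D$ of the group-velocity-dispersion (GVD) coefficients. Simulations reported by Chen and Malomed indicated that this system has stable solitons with one and two peaks. We prove that, for any integer $n$, any XPM coefficient $\beta>0$ and any prescribed energies of the two components, a linearly stable soliton with exactly $n$ peaks exists for all sufficiently small $D$. It is a cluster of narrow pulses with alternating signs, held together by the broad component. The spacings of the pulses and the frequencies of their internal modes are found explicitly in the limit $D\to0$. The modes with negative energy avoid all linear resonances, at every ratio of the energies. In the full nonlinear system, a perturbation of size $\delta$ remains of that order over distances $\sim1/\delta$. The bistability seen in the simulations is thus extended to the coexistence of arbitrarily many linearly stable solitons.
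\end{abstract}

\maketitle

\section{Introduction and the model}

Metamaterials and photonic-crystal fibers allow two co-propagating waves to experience very different GVD. The envelopes of such waves obey the system \cite{Zhou,CM}
\begin{eqnarray}
iu_z+(1/2)u_{\tau\tau}+(|u|^2+\beta|v|^2)u&=&0,\label{u}\\
iv_z+icv_\tau+(D/2)v_{\tau\tau}+(|v|^2+\beta|u|^2)v&=&0,\label{v}
\end{eqnarray}
where $z$ is the propagation distance, $\tau$ the reduced time, $D>0$ the relative GVD, and $c$ the group-velocity mismatch. Waves with different carrier frequencies have $\beta=2$, but we admit any $\beta>0$. The substitution $v\to v\exp(-ic\tau/D+ic^2z/2D)$ removes the mismatch. We therefore set $c=0$; the results carry over to any constant $c$ through this substitution.

The system is globally well posed in $H^1\times H^1$ by the standard theory of subcritical NLS equations \cite{Caz}. It conserves the energies $E_u=\int|u|^2d\tau$ and $E_v=\int|v|^2d\tau$, the momentum, and the Hamiltonian
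\begin{equation}
\mathcal H=\int\left[\tfrac12\left(|u_\tau|^2+D|v_\tau|^2-|u|^4-|v|^4\right)-\beta|uv|^2\right]d\tau .
\end{equation}
Solitons are solutions $\{u,v\}=\{e^{iK_uz}U(\tau),e^{iK_vz}V(\tau)\}$ with real localized profiles,
\begin{equation}
U''+2(U^2+\beta V^2)U=2K_uU,\qquad DV''+2(V^2+\beta U^2)V=2K_vV.\label{UV}
\end{equation}
The rescaling $\{u,v\}\to\kappa\{u,v\}(\kappa^2z,\kappa\tau)$ multiplies both energies by $\kappa$. It does not affect $D$ or the wavenumber ratio $R=K_v/K_u$.

The stability theory for such systems is well developed for nodeless solitons that minimize the Hamiltonian at fixed energies \cite{min}. For multi-peak solitons, most known results point to instability. At $D=1$, Yang conjectured that they are all unstable \cite{Yang97}. Pelinovsky and Yang \cite{PY} showed that, near the bifurcation from the single-component soliton, they have negative-energy modes embedded in the continuum, which generically become unstable. They also confirmed the instability numerically along the first two families, the integrable Manakov case being the exception. Bound states of two widely separated vector solitons were found to be unstable too \cite{Yang05}. Recent rigorous works classify the solitons in the integrable case \cite{GLW} and give a mechanism for the existence of multi-bump profiles \cite{Bak}. Stable multi-hump solitons were found, with the help of numerical methods, for the saturable nonlinearity \cite{Ostr,PY}. For Eqs.~(\ref{u}) and (\ref{v}) with $D<1$, Chen and Malomed \cite{CM} reported coexisting stable single- and double-peak solitons. Their evidence was direct simulations, which, as they noted, may miss weak instabilities. We are not aware of a published proof that a multi-peak soliton of the non-integrable cubic system is linearly stable.

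In this work we obtain such a proof for every number of peaks. Neither component is assumed weak, and the coupling is not assumed small.

\medskip\noindent\textbf{Theorem.} \emph{Fix $\beta>0$, an integer $n\ge1$, and $E_u,E_v>0$. Put}
\begin{equation}
\kappa=E_u/2+\beta E_v,\qquad \theta=\beta E_v/\kappa\in(0,1).\label{kappa}
\end{equation}
\emph{There is $D_*>0$ such that, for every $0<D<D_*$, Eqs.~(\ref{UV}) have a soliton solution with energies $E_u,E_v$ and the following properties.}

\emph{(i) $U$ is even and positive, $V$ has exactly $n-1$ zeros, and $|V|$ has exactly $n$ local maxima. As $D\to0$, one has $K_u\to\kappa^2/2$, $U\to\kappa\sech(\kappa|\tau|+\artanh\theta)$ in $H^1$, and, uniformly in $\tau$,}
\begin{equation}
V=\frac{\sqrt D}{w}\left[\sum_{j=1}^n(-1)^j\sech\frac{\tau-\tau_j}{w}+o(1)\right],\qquad
e^{-(\tau_{j+1}-\tau_j)/w}\sim\beta^2\kappa^2(1-\theta^2)w^2j(n-j),\label{shape}
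\end{equation}
\emph{where $w\sim2nD/E_v$.}

\emph{(ii) The spectrum of the linearization is purely imaginary. Every $H^1$ solution of the linearized equations stays bounded, modulo the translational mode and the two phase modes. For each $k=1,\dots,n-1$ there are two pairs of eigenvalues $\pm i\omega_k^+$ and $\pm i\omega_k^-$, with positive and negative energy respectively, and}
\begin{equation}
\lim_{D\to0}\omega_k^\pm=\kappa^2\theta\sqrt{1-\theta^2}\;\frac{\sqrt{k(k+1)}}{n}.\label{omega}
\end{equation}

\emph{(iii) There are $C,\delta_0>0$, depending on the soliton, with the following property. An input at $H^1$ distance $\delta\le\delta_0$ from the soliton stays within $C\delta$ of it, up to a translation and two phase shifts, for $0\le z\le1/(C\delta)$. This holds for all $z\geq 0$ if $n=1$, and also if $n=2$ and the input has even $u$ and odd $v$.}
\medskip

The binding mechanism is related to the ``solitonic gluon'' of Ref.~\cite{gluon}. The narrow pulses repel each other through their tails, as in the Toda-chain description of soliton trains \cite{Toda}, while the cusp that they create in $U$ pulls them together. We construct the cluster by the Lyapunov--Schmidt method \cite{LS}. A tridiagonal matrix of the type that appears below is known from spike clusters in a reaction--diffusion model \cite{WW}. The stability proof uses Kaup's solutions of the linearized NLS equation \cite{Kaup} and the idea of counting negative-energy modes \cite{count}.

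The cluster has $n-1$ such modes, and each could destabilize it by a resonance. The new observation is that all these resonances are absent. The frequencies (\ref{omega}) lie below both the continuum and the internal modes of the broad component, for every $\theta$ and $n$. The modes $\omega_k^+$ and $\omega_k^-$ do have a common limit, but their parities are opposite, so they cannot interact.

The solitons are constructed in Section~II. Their stability and the multistability are established in Section~III, and Section~IV contains concluding remarks.

\section{Multi-peak solitons}

\subsection{The analytical method}

By the rescaling, it suffices to take $K_u=1/2$ and to prescribe the ratio of the energies. Let $\theta_*$ be the value given by Eq.~(\ref{kappa}). In this section $\theta$ is a free parameter in a compact interval $J\subset(0,1)$ that contains $\theta_*$ in its interior. We define
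\begin{equation}
m=\frac{\theta}{2n\beta},\quad \ve=\frac Dm,\quad x=\frac\tau\ve,\quad L=|\ln\ve|,\quad U_0=\sqrt{1-\theta^2},\quad\gamma=8\beta^2U_0^2\ve^2 .
\end{equation}
The substitution $V=(m/\ve)^{1/2}\phi(x)$, $2K_v=m/\ve+2\beta U(0)^2$ turns Eqs.~(\ref{UV}) into
\begin{align}
-U''+U-2U^3&=\mu U,&\mu(\tau)&=(2\beta m/\ve)\,\phi(\tau/\ve)^2,\label{U}\\
F\equiv-\phi''+\phi-2\phi^3-p\phi&=0,&p(x)&=(2\beta\ve/m)\left[U(\ve x)^2-U(0)^2\right].\label{phi}
\end{align}
The $L^2$ product $\langle\cdot,\cdot\rangle$, its norm $\|\cdot\|$, and the Sobolev norms refer to $\tau$ for the broad component and to $x$ for the narrow one.

Let $Q=\sech$. For centers $\xi_1<\dots<\xi_n$ with $\xi_{n+1-j}=-\xi_j$, put
\begin{equation}
Q_j=Q(x-\xi_j),\qquad Y_j=(-1)^jQ_j,\qquad Z_j=Y_j',\qquad\Phi=\sum_jY_j .
\end{equation}
The function $\Phi$ has parity $s=(-1)^{n+1}$. The spacings $d_k=\xi_{k+1}-\xi_k$ are parametrized by
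\begin{equation}
8e^{-d_k}=\gamma k(n-k)t_k,\qquad t_k=t_{n-k}\in[1/2,2],\label{d}
\end{equation}
so that $\xi_j=O(L)$. All estimates refer to $D\to0$ and are uniform in $\theta$ and $t_k$.

We have $|Z_j|\le Q_j$. For $j\ne k$,
\begin{equation}
\sup Q_jQ_k=O(\ve^2),\qquad\|Q_j^2Q_k\|=O(\ve^2),\qquad\int Q_jQ_k\,dx=O(\ve^2L),\label{overlap}
\end{equation}
with $\ve^2$ replaced by $\ve^4$ if $|j-k|\ge2$. Hence a product of four $Q_j$'s in which no index occurs three or more times has integral $O(\ve^4L)$. For neighbors at distance $d$, dominated convergence and the identity $\int Q^3e^{\pm y}dy=2$ give, up to $o(\ve^2)$,
\begin{equation}
\langle Y_j^3,Y_{j\pm1}\rangle=-4e^{-d},\qquad\langle(Y_j^3)',Y_{j\pm1}\rangle=\pm4e^{-d},\qquad\langle(Y_j^3)',Z_{j\pm1}\rangle=4e^{-d}.\label{tails}
\end{equation}

We also need the operators
\begin{equation}
B_+=-\partial_x^2+1-6\phi^2-p,\qquad B_-=-\partial_x^2+1-2\phi^2-p,
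\end{equation}
in cases where $\phi-\Phi$ and $p$ tend to zero uniformly. For $\phi=Q$ and $p=0$, their spectra are $\{-3,0\}\cup[1,\infty)$ and $\{0\}\cup[1,\infty)$. The bound states are $Q^2,Q'$ and $Q$, respectively.

For $n$ pulses, apply the IMS localization formula \cite{IMS} with cutoffs of slope $O(1/L)$. It gives $B_+\ge1-o(1)$ on a subspace of codimension $2n$, and $B_-\ge1-o(1)$ on a subspace of codimension $n$. The translated bound states are approximate eigenfunctions and account for the remaining eigenvalues.

Let $\hat B_+$ be the compression of $B_+$ to the orthogonal complement of all $Z_j$, and $\hat B_-$ that of $B_-$ to the complement of all $Y_j$. Since $\|B_+Z_j\|$ and $\|B_-Y_j\|$ are $o(1)$, the compressions remove precisely the eigenvalues close to zero. Thus \emph{$\hat B_\pm$ are uniformly invertible from $H^1$ to $H^{-1}$ on these complements, $\hat B_+$ has $n$ negative eigenvalues, and $\hat B_-$ is positive.} The single-pulse identities $B_+(Q+xQ')=-2Q$ and $B_-(xQ)=-2Q'$ then yield
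\begin{equation}
\langle Y_j,\hat B_+^{-1}Y_k\rangle=-\tfrac12\delta_{jk}+o(1),\qquad\langle Z_j,\hat B_-^{-1}Z_k\rangle=\tfrac12\delta_{jk}+o(1),\label{inertia}
\end{equation}
where projections onto the complements are understood.

\subsection{The broad component}

In the limit, $\mu$ becomes $2\theta\delta(\tau)$. Equation~(\ref{U}) then has the well-known pinned soliton \cite{delta}
\begin{equation}
U_\theta=Q(|\tau|+\alpha),\qquad\tanh\alpha=\theta,\qquad U_\theta(0)=U_0,\qquad\|U_\theta\|^2=2(1-\theta).
\end{equation}
The associated operators are
\begin{equation}
A_+=-\partial_\tau^2+1-6U_\theta^2-2\theta\delta(\tau),\qquad A_-=-\partial_\tau^2+1-2U_\theta^2-2\theta\delta(\tau).
\end{equation}
On $\tau>0$, odd functions obey the Dirichlet condition, and even ones obey $f'(0)+\theta f(0)=0$.

The operator $A_-$ is nonnegative, and its isolated simple eigenvalue $0$ has the eigenfunction $U_\theta$. The decaying solution of $A_+f=0$ on $\tau>0$ is $f=-Q'(\tau+\alpha)$. It is positive for $\tau\ge0$ and has $f'(0)+\theta f(0)=U_0^3\neq0$. Therefore $A_+$ is invertible, and it is positive on functions that vanish at $\tau=0$. Since $\langle A_+U_\theta,U_\theta\rangle<0$, it has exactly one negative eigenvalue. At a fixed strength of the delta function, $U_\theta$ belongs to the family $\kappa Q(\kappa|\tau|+\artanh(\theta/\kappa))$, whose energy is $2(\kappa-\theta)$. Differentiation at $\kappa=1$ gives
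\begin{equation}
\langle U_\theta,A_+^{-1}U_\theta\rangle=-1/2.\label{VK}
\end{equation}

Now let $\phi=\Phi+r$, where $r$ has parity $s$ and $\|r\|_{H^1}\le\ve^{3/2}$. Then $\int\mu\,d\tau\to2\theta$. The inequality $|f(\ve x)-f(0)|\le|\ve x|^{1/2}\|f'\|$ shows that $\mu\to2\theta\delta$ in $H^{-1}$. Moreover, $\mu$ is a uniformly Lipschitz function of $\phi$, from $L^2$ into $L^1\subset H^{-1}$. Since $H^1$ is an algebra and $A_+$ is invertible, the implicit function theorem provides a unique even solution $U$ of Eq.~(\ref{U}) near $U_\theta$. It satisfies $\|U-U_\theta\|_{H^1}=o(1)$ and is uniformly Lipschitz in $\phi$.

This $U$ is positive. Indeed, it is a zero mode of $-\partial_\tau^2+1-2U^2-\mu$, which is a small perturbation of $A_-$ in the sense of forms, so it is the ground state.

Integrating Eq.~(\ref{U}) over intervals of length at most one shows that $U'$ is uniformly bounded. Hence
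\begin{equation}
|p|\le C\ve,\qquad|p'|\le C\ve^2,\qquad|p(x)|\le C\ve^2|x|,\qquad\sup|p[\phi_1]-p[\phi_2]|\le C\ve\|\phi_1-\phi_2\|.\label{pb}
\end{equation}
Integration from $\tau=0$ gives $U'(\ve x)=-2\beta m\int_0^x\phi(y)^2U(\ve y)\,dy+O(\ve|x|)$. Each pulse contributes $2$ to $\int\phi^2dx$, and $p'=(4\beta\ve^2/m)(UU')(\ve x)$. Therefore, locally uniformly in $y$,
\begin{equation}
p'(\xi_j+y)=-\gamma\,(2j-n-1+\tanh y)+o(\ve^2).\label{force}
\end{equation}

\subsection{The cluster of narrow pulses}

We take $r$ orthogonal to all $Z_j$, and let $\Pi$ be the projection onto their orthogonal complement. Put $I=\Phi^3-\sum_jY_j^3$. With $\hat B_+$ evaluated at $\phi=\Phi$, $p=0$, the equation $\Pi F=0$ reads
\begin{equation}
r=\hat B_+^{-1}\Pi\left[2I+p(\Phi+r)+6\Phi r^2+2r^3\right].
\end{equation}
By Eqs.~(\ref{overlap}) and (\ref{pb}), $\|I\|=O(\ve^2)$ and $\|p\Phi\|=O(\ve^2L)$. The right-hand side preserves the parity, and its Lipschitz constant on the ball $\|r\|_{H^1}\le\ve^{3/2}$ is $O(\ve)$. The contraction principle gives a solution, continuous in $(\theta,t_k)$, with
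\begin{equation}
\|r\|_{H^1}=O(\ve^2L).\label{r}
\end{equation}

It remains to satisfy $\langle F,Z_j\rangle=0$. We have $\|(\Phi^2-Y_j^2)Z_j\|=O(\ve^2)$, so the terms containing $r$ contribute $O(\ve^3L)$. Equations (\ref{overlap}), (\ref{tails}) and (\ref{force}) give, up to $o(\ve^2)$,
\[
\langle I,Z_j\rangle=4\left(e^{-d_j}-e^{-d_{j-1}}\right),\qquad\langle p\Phi,Z_j\rangle=-\tfrac12\int p'Q_j^2\,dx=\gamma(2j-n-1),
\]
with the convention $e^{-d_0}=e^{-d_n}=0$. Summation, together with Eq.~(\ref{d}), yields
\begin{equation}
\sum_{j=1}^k\langle F,Z_j\rangle=\gamma k(n-k)\left[1-t_k+o(1)\right].\label{red}
\end{equation}
By parity, $\langle F,Z_{n+1-j}\rangle=-\langle F,Z_j\rangle$. It is thus sufficient to make the sums (\ref{red}) vanish for $k\le n/2$.

The energies are $E_u=2(1-\theta)+o(1)$ and $E_v=m\|\phi\|^2=\theta/\beta+o(1)$. The prescribed ratio is attained when
\begin{equation}
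\frac{2\beta E_v}{E_u+2\beta E_v}-\theta_*=\theta-\theta_*+o(1)\label{ratio}
\end{equation}
vanishes. Each of the continuous functions (\ref{red}) and (\ref{ratio}) has opposite signs on the corresponding pair of faces of the box $[1/2,2]^{\lfloor n/2\rfloor}\times J$. By the Poincar\'e--Miranda theorem, they have a common zero. At this zero $t_k\to1$ and $\theta\to\theta_*$. We have obtained an exact solution of Eqs.~(\ref{UV}), which is smooth and decays exponentially. Undoing the rescaling gives Eq.~(\ref{shape}).

To count the peaks, note that $r\to0$ in $C^2$, by Eqs.~(\ref{phi}) and (\ref{r}). Hence $|\phi|$ has exactly one maximum near each $\xi_j$, and no other maximum where $|\phi|\ge1/2$. Where $0<|\phi|<1/2$, we have $\phi''/\phi=1-2\phi^2-p>0$, which excludes a maximum. Thus there are exactly $n$ peaks, with alternating signs. Every nodal interval contains a peak, so there are exactly $n-1$ zeros. This proves part (i).

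\section{Stability of the solitons}

\subsection{The linearized problem}

From now on we do not distinguish $\theta$ from $\theta_*$, as this affects only the $o(1)$ terms. Write the perturbed fields as $e^{iz/2}(U+a_1+ib_1)$ and $e^{iK_vz}(V+a_2+ib_2)$. The linearized equations are $2a_z=\mathcal L_-b$ and $2b_z=-\mathcal L_+a$, where
\begin{eqnarray*}
\mathcal L_+&=&\begin{pmatrix}-\partial_\tau^2+1-6U^2-2\beta V^2&-4\beta UV\\-4\beta UV&-D\partial_\tau^2+2K_v-6V^2-2\beta U^2\end{pmatrix},\\
\mathcal L_-&=&\operatorname{diag}\left(-\partial_\tau^2+1-2U^2-2\beta V^2,\;-D\partial_\tau^2+2K_v-2V^2-2\beta U^2\right).
\end{eqnarray*}
Solutions of the form $(a,-ib)e^{-i\Omega z/2}$ correspond to the eigenvalue problem
\begin{equation}
\mathcal L_+a=\Omega b,\qquad\mathcal L_-b=\Omega a.\label{ev}
\end{equation}
Its essential spectrum is real, with $|\Omega|\ge1$. By Weyl's theorem, any non-real spectrum consists of eigenvalues. For $\psi=(a,b)\in H^1(\mathbb R;\mathbb C^4)$ we define the Hermitian forms
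\begin{equation}
H[\psi]=\langle\mathcal L_+a,a\rangle+\langle\mathcal L_-b,b\rangle,\qquad G[\psi]=2\re\langle a,b\rangle,\qquad M_\Omega=H-\Omega G.
\end{equation}
The number $H[\psi]$ is the energy of the mode. A real $\Omega$ is an eigenvalue exactly when $M_\Omega$ has a kernel. By the \emph{index} of a form we mean the number of its negative directions.

Put
\begin{equation}
\Omega_*=2\theta\sqrt{1-\theta^2}\le1,\qquad\Omega_k=\Omega_*\sqrt{k(k+1)}/n .
\end{equation}
Observe that $\Omega_{n-1}<\Omega_*$. We fix $0<\Omega_0'<\min(\Omega_1,\Omega_*)$ and a compact interval $\mathcal I\subset(0,\Omega_*)$ which starts at $\Omega_0'$ and contains $\Omega_1,\dots,\Omega_{n-1}$ in its interior.

\subsection{Absence of low-frequency modes in the broad component}

We claim that the form
\begin{equation}
M^u_\Omega[a,b]=\langle A_+a,a\rangle+\langle A_-b,b\rangle-2\Omega\re\langle a,b\rangle
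\end{equation}
\emph{is invertible, with index $1$, for all $0<\Omega<\Omega_*$.} For $\Omega<1$ it is the sum of a coercive form and a compact one, so invertibility amounts to the absence of a kernel.

On $\tau>0$, set $y=\tau+\alpha$, $T=\tanh y$, $P_\pm=a\pm b$ and $\sigma_\pm=\sqrt{1\pm\Omega}$. An element of the kernel solves
\[
(-\partial_y^2+1-4Q^2)P_\pm-2Q^2P_\mp=\pm\Omega P_\pm .
\]
The decaying solutions form a two-dimensional space. It is spanned by Kaup's solutions \cite{Kaup}, which may be checked by substitution:
\begin{equation}
(P_+,P_-)=e^{-\sigma_-y}\left((\sigma_-+T)^2,\,T^2-1\right),\qquad(P_+,P_-)=e^{-\sigma_+y}\left(T^2-1,\,(\sigma_++T)^2\right).
\end{equation}
The boundary conditions are imposed at $y=\alpha$, where $T=\theta$.

For even modes we apply $\partial_y+\theta$. Omitting the exponentials, we get the vectors
\[
(\sigma_-+\theta)\left(1-\theta^2+\Omega,\,1-\theta^2\right),\qquad(\sigma_++\theta)\left(1-\theta^2,\,1-\theta^2-\Omega\right).
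\]
Their determinant is $-\Omega^2(\sigma_-+\theta)(\sigma_++\theta)\ne0$, so there is no even mode.

An odd mode requires $(\sigma_-+\theta)(\sigma_++\theta)=1-\theta^2$, that is,
\begin{equation}
\sqrt{1-\Omega^2}+\theta(\sigma_-+\sigma_+)=1-2\theta^2 .
\end{equation}
This is impossible for $\Omega<\Omega_*$, because then $\sqrt{1-\Omega^2}>|1-2\theta^2|$.

The index is therefore constant on $(0,\Omega_*)$. Eliminating $a$, we see that it equals $1$ plus the index of $A_--\Omega^2A_+^{-1}$. For small $\Omega$, Eq.~(\ref{VK}) shows that the zero eigenvalue of $A_-$ moves to $\Omega^2/(2\|U_\theta\|^2)+O(\Omega^4)>0$, while the rest of the spectrum stays positive. This proves the claim.

\subsection{Internal modes of the cluster}

Let $\Lambda$ be the symmetric $n\times n$ matrix defined by
\begin{equation}
X^*\Lambda X=\sum_{j=1}^{n-1}j(n-j)|X_{j+1}-X_j|^2 .
\end{equation}
In the variable $y=j-(n+1)/2$, it acts as $-\Delta(n^2/4-y^2)\Delta$, where $\Delta f(y)=f(y+\frac12)-f(y-\frac12)$. It maps $y^k$ to $k(k+1)y^k$ plus lower powers of the same parity. Its eigenvalues are thus $k(k+1)$, $k=0,\dots,n-1$, and the $k$-th eigenvector has parity $(-1)^k$ under $j\to n+1-j$.

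We first evaluate $B_\pm$, taken at the exact solution, on the position and phase modes of the pulses. Equations (\ref{overlap}), (\ref{pb}) and (\ref{r}) give
\begin{equation}
\|B_+Z_j\|+\|B_-Y_j\|=O(\ve^2L).\label{quasi}
\end{equation}
In the off-diagonal matrix elements, the contributions of $p$ and $r$ are $O(\ve^3L)$. Equations (\ref{d}) and (\ref{tails}) then give, up to $o(\ve^2)$,
\[
\langle B_+Z_{j+1},Z_j\rangle=-2\langle(Y_j^3)',Z_{j+1}\rangle=-\gamma j(n-j),\qquad\langle B_-Y_{j+1},Y_j\rangle=-2\langle Y_j^3,Y_{j+1}\rangle=\gamma j(n-j).
\]
The elements with $|j-k|\ge2$ are $o(\ve^2)$.

The diagonal elements follow from the row sums. We use the exact identities $B_-\phi=0$ and $B_+\phi'=p'\phi$, together with $\Phi=\phi-r$ and Eqs.~(\ref{force}), (\ref{r}), (\ref{quasi}). This gives $\langle B_-Y_j,\Phi\rangle=o(\ve^2)$ and
\[
\langle B_+Z_j,\Phi'\rangle=\langle Z_j,p'\phi\rangle+o(\ve^2)=\gamma\int Q^2\tanh^2y\,dy+o(\ve^2)=\tfrac23\gamma+o(\ve^2).
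\]
Consequently,
\begin{equation}
\langle B_+Z_j,Z_k\rangle=\gamma\left(\Lambda_{jk}+\tfrac23\delta_{jk}\right)+o(\ve^2),\qquad\langle B_-Y_j,Y_k\rangle=-\gamma\Lambda_{jk}+o(\ve^2).\label{mat}
\end{equation}

Next, put $(a_2,b_2)=(m/\ve)^{1/2}(f(x),g(x))$. The forms become
\begin{eqnarray}
H&=&\int\left[|a_1'|^2+(1-6U^2-\mu)|a_1|^2+|b_1'|^2+(1-2U^2-\mu)|b_1|^2\right]d\tau\nonumber\\
&&+\frac{m^2}{\ve}\left(\langle B_+f,f\rangle+\langle B_-g,g\rangle\right)-8\beta m\re\int(Ua_1)(\ve x)\,\phi\,\bar f\,dx,\label{Hs}\\
G&=&2\re\left(\langle a_1,b_1\rangle+m\langle f,g\rangle\right).\nonumber
\end{eqnarray}
We decompose
\begin{equation}
f=\ve^{-1/2}X\cdot Z+\frac{\ve^{1/2}}m\tilde f,\qquad g=\ve^{-1/2}\Theta\cdot Y+\frac{\ve^{1/2}}m\tilde g .
\end{equation}
Here $X,\Theta\in\mathbb C^n$, the function $\tilde f$ is orthogonal to all $Z_j$, and $\tilde g$ is orthogonal to all $Y_j$. Below, $o(1)$ denotes a form whose norm tends to zero, with respect to $|X|$, $|\Theta|$ and the $H^1$ norms of $a_1,b_1,\tilde f,\tilde g$.

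By Eq.~(\ref{quasi}), the terms of $H$ that mix $X$ with $\tilde f$, or $\Theta$ with $\tilde g$, are $O(\ve L)$. The coupling of $a_1$ to $\tilde f$ is $O(\ve^{1/2})$.

The coupling of $a_1$ to $X$ is not small. To evaluate it, we use $\phi Z_j=(Q_j^2/2)'+O(\ve^2L)$ in $L^1$ and integrate by parts. The term containing $U'a_1$ is $O(\ve^{1/2})$, and in the term containing $Ua_1'$ we may replace $U$ by $U_0$. The last term of Eq.~(\ref{Hs}) thus equals
\begin{equation}
2\re\langle a_1',h\rangle+o(1),\qquad h(\tau)=2\beta mU_0\,\ve^{-1/2}\sum_jX_jQ^2(\tau/\ve-\xi_j).
\end{equation}
Since $\int Q^4dy=4/3$,
\[
\|h\|^2=\tfrac{16}3\beta^2m^2U_0^2|X|^2+o(1)=\frac{m^2}{\ve^2}\cdot\frac{2\gamma}3|X|^2+o(1).
\]
This is exactly the contribution of the term $\frac23\delta_{jk}$ in Eq.~(\ref{mat}). These terms therefore combine with $\|a_1'\|^2$ into $\|a_1'+h\|^2$.

Accordingly, we introduce $\tilde a=a_1+\rho$, where
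\begin{equation}
\rho(\tau)=2\beta mU_0\,\ve^{1/2}\chi(\tau)\sum_jX_j\tanh(\tau/\ve-\xi_j)
\end{equation}
and $\chi$ is a fixed smooth even cutoff equal to $1$ near $\tau=0$. We have $\|\rho\|_{H^1}\le C|X|$, so the change of variables and its inverse are uniformly bounded. Furthermore, $\|\rho'-h\|+\|\rho\|+\sup|\rho|=O(\ve^{1/2})|X|$. Hence $a_1$ may be replaced by $\tilde a$ in all terms without derivatives.

In $G$, the term that couples $X$ to $\Theta$ is $O(\ve L)$, because $\langle Z_j,Y_j\rangle=0$. Finally, $m^2\gamma/\ve^2=\Omega_*^2/(2n^2)$. Collecting the terms, we obtain
\begin{eqnarray}
M_\Omega&=&M^u_\Omega[\tilde a,b_1]+\frac{\Omega_*^2}{2n^2}X^*\Lambda X+\langle\hat B_-\tilde g,\tilde g\rangle-2\Omega\re\langle X\cdot Z,\tilde g\rangle\nonumber\\
&&-\frac{\Omega_*^2}{2n^2}\Theta^*\Lambda\Theta+\langle\hat B_+\tilde f,\tilde f\rangle-2\Omega\re\langle\tilde f,\Theta\cdot Y\rangle+o(1).\label{block}
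\end{eqnarray}
The remainder is an affine function of $\Omega$ whose two coefficients are $o(1)$.

By Sections II\,A and III\,B, the restriction of $M_\Omega$ to the variables $(\tilde a,b_1,\tilde f,\tilde g)$ is uniformly invertible for $\Omega\in\mathcal I$, and its index is $n+1$. We eliminate these variables by making $M_\Omega$ stationary with respect to them. By Eq.~(\ref{inertia}), the resulting Hermitian matrix for $(X,\Theta)$ is
\begin{equation}
S(\Omega)=\frac12\begin{pmatrix}\Omega_*^2\Lambda/n^2-\Omega^2&0\\0&\Omega^2-\Omega_*^2\Lambda/n^2\end{pmatrix}+o(1)\quad\text{in }C^1(\mathcal I).\label{S}
\end{equation}
Its kernel corresponds to that of $M_\Omega$, and the index of $M_\Omega$ is $n+1$ plus the index of $S(\Omega)$. If $\psi$ is the stationary extension of $\eta=(X,\Theta)$, then stationarity also gives
\begin{equation}
\eta^*S'(\Omega)\eta=-G[\psi].\label{Krein}
\end{equation}

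At leading order, both blocks in Eq.~(\ref{S}) are singular at $\Omega=\Omega_k$. An arbitrary small coupling between them could produce an instability, but such a coupling is forbidden by symmetry. Let $\mathcal R$ be the reflection $\tau\to-\tau$, combined with multiplication of $(a_2,b_2)$ by $s$. It preserves $H$, $G$ and the space of the eliminated variables. On the remaining variables it acts as
\[
X_j\to-X_{n+1-j},\qquad\Theta_j\to\Theta_{n+1-j}.
\]
Thus $S(\Omega)$ commutes with $\mathcal R$ exactly. The $k$-th eigenvector of $\Lambda$ has $\mathcal R=(-1)^{k+1}$ in the $X$ block, and $\mathcal R=(-1)^k$ in the $\Theta$ block. Each value of $k$ therefore occurs only once in each symmetry class.

Fix $k\ge1$. In the class $\mathcal R=(-1)^k$, exactly one eigenvalue of $S(\Omega)$ is small near $\Omega_k$. It is simple and $C^1$-close to $(\Omega^2-\Omega_k^2)/2$, so it vanishes at a point $\Omega_k^-=\Omega_k+o(1)$, with a positive slope. By Eq.~(\ref{Krein}), problem (\ref{ev}) has an eigenvector $\psi_k$ at $\Omega_k^-$ with
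\begin{equation}
G[\psi_k]<0,\qquad H[\psi_k]=\Omega_k^-G[\psi_k]<0.
\end{equation}
In the other class, the same argument gives an eigenvalue $\Omega_k^+=\Omega_k+o(1)$ with positive energy. The map $(a,b)\to(a,-b)$ produces the eigenvalues $-\Omega_k^\pm$. Since $\omega=\Omega/2$, undoing the rescaling gives Eq.~(\ref{omega}).

At $\Omega=\Omega_0'$, the matrix (\ref{S}) is invertible. It has one negative direction in the $X$ block, with $k=0$, and $n-1$ in the $\Theta$ block, with $k\ge1$. We conclude that
\begin{equation}
M\equiv M_{\Omega_0'}\ \text{ is invertible and has index }2n+1.\label{index}
\end{equation}

\subsection{Linear stability}

From here on, $D$ is fixed and small. Let $W_0$ be the span of the three zero modes
\[
(a,b)=(U',V',0,0),\quad(0,0,U,0),\quad(0,0,0,V).
\]
Both $H$ and $G$ vanish on $W_0$, since $\int UU'd\tau=\int VV'd\tau=0$. Let $W_-$ be the span of the $2(n-1)$ negative-energy eigenvectors, with eigenvalues $\pm\Omega_k^-$.

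An eigenvector $\psi$ with eigenvalue $\Omega$ satisfies $M(\psi,\cdot)=(\Omega-\Omega_0')G(\psi,\cdot)$. It is $G$-orthogonal to every eigenvector whose eigenvalue differs from $\bar\Omega$. The sign of $G$ is negative at $\Omega_k^->\Omega_0'$ and positive at $-\Omega_k^-$. Hence $M$ is negative definite on $W_-$, and nonpositive on $W=W_0\oplus W_-$. The dimension of $W$ is $2n+1$.

A subspace on which an invertible form is nonpositive projects injectively onto its negative spectral subspace. By Eq.~(\ref{index}), its dimension cannot exceed $2n+1$. It follows that
\begin{equation}
G(\psi,e)=0\ \text{ for all }e\in W\quad\text{and}\quad M[\psi]\le0\qquad\Longrightarrow\qquad\psi\in W_0.\label{key}
\end{equation}
Indeed, $M$ is then nonpositive on $W+\mathbb C\psi$, so that $\psi\in W$. The $W_-$ component of $\psi$ vanishes because $G$ is nondegenerate on $W_-$.

Suppose that $\psi$ is an eigenvector with non-real $\Omega$. Since $H[\psi]=\Omega G[\psi]$ and both forms are real, both vanish. In addition, $\psi$ is $G$-orthogonal to $W$. Then Eq.~(\ref{key}) gives $\psi\in W_0$, which is a contradiction. \emph{All the spectrum of problem (\ref{ev}) is therefore real.}

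Next, let $\mathcal X$ consist of the vectors that are $G$-orthogonal to $W$ and $L^2$-orthogonal to $W_0$. By Eq.~(\ref{key}), $M$ is strictly positive on $\mathcal X$. Being the sum of a coercive form and a compact one, it is coercive there. The map $(a,b)\to(a,-b)$ preserves $\mathcal X$ and $H$, and reverses the sign of $G$. Averaging over this map shows that $H$ is coercive on $\mathcal X$ as well.

Let $e_i$ be the above eigenvectors spanning $W$, and put $\zeta_i=G(\psi,e_i)$. Any $\psi$ that is $L^2$-orthogonal to $W_0$ differs from an element of $\mathcal X$ by a vector of norm $O(\sum|\zeta_i|)$. Young's inequality then gives
\begin{equation}
C^{-1}\|\psi\|_{H^1}^2\le H[\psi]+C\sum_i|\zeta_i|^2\qquad\text{for }\psi\perp W_0.\label{coer}
\end{equation}
The right-hand side is conserved by the linearized flow, and it does not change when an element of $W_0$ is added to $\psi$. This completes the proof of part (ii).

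\subsection{Nonlinear evolution and multistability}

We use the standard modulation method \cite{Wein}. As long as the solution stays close to the orbit of the soliton, the implicit function theorem gives a unique representation
\[
\{u,v\}=\left\{e^{i\vartheta_1}(U+a_1+ib_1),\;e^{i\vartheta_2}(V+a_2+ib_2)\right\}(\tau-\tau_0)
\]
with real $a,b$, such that $\psi=(a,ib)$ is small and $L^2$-orthogonal to $W_0$. Put $N=\|\psi\|_{H^1}$, so that $N(0)=O(\delta)$. Differentiating the orthogonality conditions shows that $d\vartheta_1/dz-1/2$, $d\vartheta_2/dz-K_v$ and $d\tau_0/dz$ are $O(N)$. Hence $\psi$ obeys the linearized equation, with an added element of $W_0$ and a remainder that is $O(N^2)$ in $L^2$.

The three $\zeta_i$ associated with $W_0$ are proportional to the linear parts of the momentum, $E_u$ and $E_v$. The conservation laws imply that they are $O(\delta+N^2)$. The soliton is a critical point of the conserved functional $\mathcal H+K_uE_u+K_vE_v$, whose quadratic part is $H/2$. Thus $H[\psi]=O(\delta^2+N^3)$.

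For $e_i\in W_-$, the added element of $W_0$ drops out of $d\zeta_i/dz$ by $G$-orthogonality. Since the eigenvalue is real,
\[
\frac{d\zeta_i}{dz}=\mp\frac i2\Omega_k^-\zeta_i+O(N^2),\qquad\frac d{dz}|\zeta_i|^2=O(N^3).
\]
Substitution into Eq.~(\ref{coer}) gives, while $N$ is small,
\begin{equation}
N(z)^2\le C_1\left(\delta^2+\int_0^zN^3dz'\right).
\end{equation}
Let $C_2^2=4C_1$. For small $\delta$, continuity shows that $N<C_2\delta$ for $0\le z\le1/(C_2^3\delta)$.

The integral term originates only from $W_-$. It is absent for $n=1$. For $n=2$, the space $W_-$ lies in the class $\mathcal R=-1$, while an input with even $u$ and odd $v$ stays in the class $\mathcal R=1$. The corresponding $\zeta_i$ then vanish identically. In both cases the bound holds for all $z$, which proves part (iii).

Applying the theorem to $n=1,\dots,n_0$, we find $n_0$ linearly stable solitons with the same pair of energies, for any $n_0$ and all sufficiently small $D$.

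The bistability in Ref.~\cite{CM} refers instead to a common total energy $E=E_u+E_v$ and a common wavenumber ratio $R$. This version extends too. Our solitons have $DR=2DK_v=\theta^2/(2n\beta)^2+O(D)$. Fix $0<R_0<(2n_0\beta)^{-2}$. For each $n\le n_0$, take $\theta_*=2n\beta\sqrt{R_0}<1$, and replace the function (\ref{ratio}) by $DR-R_0$. The Poincar\'e--Miranda argument and the stability proof are unchanged, and the rescaling adjusts $E$ without affecting $R$. Hence, \emph{for all sufficiently small $D>0$ and any $E>0$, linearly stable solitons with $1,2,\dots,n_0$ peaks coexist at the same $E$ and the same $R=R_0/D$.}

\section{Conclusion}

We have shown that a small GVD ratio makes the XPM-coupled cubic system support linearly stable solitons with any number of peaks, at any distribution of the energy between the components. Their shapes and internal frequencies are given by Eqs.~(\ref{shape}) and (\ref{omega}). The stability rests on the inequality $\Omega_{n-1}<\Omega_*$, which separates the modes of the cluster from the entire nonzero spectrum of the pinned broad soliton, and on the opposite parities of the position and phase modes with equal limiting frequencies.

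Several questions remain open. The proof gives no numerical value of $D_*$, which depends on $n$, $\beta$ and $E_v/E_u$. In particular, we do not identify our solitons with the individual profiles computed in Ref.~\cite{CM}, and we make no claim for $D\le0$. It would be interesting to continue the families to larger $D$ and locate their stability borders. For $n\ge2$ and general perturbations, nonlinear stability has been proved only over distances $\sim1/\delta$. At longer distances, harmonics of the negative-energy modes may resonate with the continuum and cause a slow nonlinear instability, which deserves a separate study.

\end{document}
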